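\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\func}{\mathfrak{d}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\order}{\mathrm{o}}
\newcommand{\Order}{\mathrm{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\soup}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sharp Bounds on the Number of Vertices Missed\\by a Random Walk on a Growing Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk on a growing graph takes $\func(i)$ steps while the graph has $i$ vertices, and then a new vertex arrives. Kijima, Shimizu and Shiraga proved that the expected number of unvisited vertices is bounded if $\func(i)\ge C\thit(i)$ for a constant $C>1$, where $\thit(i)$ is the current maximum hitting time. We determine what happens for $C\le 1$. For arbitrary walks, the number is still bounded at $C=1$, whereas for every $C<1$ the walk may miss almost all vertices. For reversible walks, every $C>0$ suffices, and the worst case for $C=1/N$ is $\e^{(1/2+\order(1))N}$. For simple random walks on arbitrary graphs growing to $n$ vertices, the worst case is $\Theta(\min\{n,N\log N/\log\log N\})$. The first result follows from a fact about static chains: every finite irreducible Markov chain hits any given state by time $\thit$ with probability at least an absolute constant.
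\end{abstract}

\section{Introduction}
Many networks acquire new vertices while they are being explored. A random walk on such a network never finishes its job, so the cover time does not measure its performance. Kijima, Shimizu and Shiraga~\cite{KSS} proposed to count the vertices that the walk has not yet visited, and they compared the time between two arrivals with the hitting time of the current graph.

Their general theorem applies when the time between arrivals exceeds the hitting time by a constant factor larger than one. In that range, Markov's inequality gives every vertex a constant chance of being visited before the next arrival. For faster growth, their bounds need rapid mixing or a slowly changing stationary distribution. This paper removes those assumptions, and gives matching upper and lower bounds for arbitrary, reversible and simple random walks.

\subsection{Model and quantities}\label{sec:model}
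\paragraph{Example: a patrol with a growing number of sites.}
A new site opens every day. On day $i$, a guard is given a circular route through all $i$ sites, on which any site is reached within $i-1$ moves. If the guard makes $i-1$ moves, no site is missed. Suppose instead that the guard makes $\max\{1,i-1-k\}$ moves for some fixed $k$. If each day's route lists the other sites from the oldest to the newest, then the $k$ newest sites are unvisited at the end of every day $i\ge k+2$. We will show that, up to an absolute constant, no Markov chain does worse than this guard.

\paragraph{Random walk on a growing graph.}
We use the model of~\cite{KSS}. For $i\ge1$, let $G^{(i)}=(V^{(i)},E^{(i)})$ be a connected simple graph on $V^{(i)}=\{v_1,\dots,v_i\}$, obtained from $G^{(i-1)}$ by adding $v_i$ and some edges incident to it. Let $P^{(i)}$ be an irreducible transition matrix on $V^{(i)}$ whose off-diagonal entries vanish outside $E^{(i)}$. Let $\func(i)$ be a positive integer, called the \emph{duration}. The walker starts at $v_1$. In \emph{round} $i$, it takes $\func(i)$ steps according to $P^{(i)}$, starting where round $i-1$ ended. The triple $(\func,(G^{(i)})_i,(P^{(i)})_i)$ is a \emph{random walk on a growing graph} (RWoGG). We write $U=U(n)$ for the number of vertices of $V^{(n)}$ not visited by the end of round $n$.

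\paragraph{Terminology on time-homogeneous Markov chains.}
Let $(X_t)_{t\ge0}$ be a chain with an irreducible transition matrix $P$ on a finite set $V$ and stationary distribution $\pi$. We write $\pi(f)=\sum_z\pi(z)f(z)$. For a vertex or a set $A$, let $\tau_A=\min\{t\ge0:X_t\in A\}$ and $H(x,A)=\E_x[\tau_A]$. The \emph{commute time} is $K(x,y)=H(x,y)+H(y,x)$, and the \emph{hitting time} is $\thit=\max_{x,y}H(x,y)$. The hitting time of $P^{(i)}$ is denoted by $\thit(i)$.

The chain is \emph{lazy} if $P(z,z)\ge1/2$ for all $z$. It is \emph{reversible} if $\pi(z)P(z,w)=\pi(w)P(w,z)$ for all $z,w$, and in that case we put
\[
\Dir(g)=\frac12\sum_{z,w}\pi(z)P(z,w)(g(z)-g(w))^2 .
\]
The \emph{simple} random walk moves to a uniformly random neighbor. The \emph{lazy simple} random walk does so with probability $1/2$ and stays otherwise. Logarithms are natural unless a base is shown.

\subsection{Our results}
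The general theorem of Kijima et al.\ \cite[Theorem 1.2]{KSS}\footnote{Theorem numbers and comparisons refer to the arXiv version of~\cite{KSS}.} gives $\E[U]\le1/(C-1)$ for any RWoGG with $\func(i)\ge C\thit(i)$ and $C>1$. They point out the range $\func(i)\le(1+\order(1))\thit(i)$ as a difficulty. Our results concern this range.

\paragraph{Arbitrary random walks {\rm(Sections~\ref{sec:arb} and~\ref{sec:alt})}.}
Although $1/(C-1)$ diverges as $C$ decreases to $1$, the number of unvisited vertices does not. The condition $C\ge1$ is exactly what is needed.

\begin{theorem}\label{thm:arb}
There is an absolute constant $c_0>0$ such that the following hold.
\begin{enumerate}[label=(\arabic*)]
\item Any RWoGG with $\func(i)\ge\thit(i)$ for all $i\le n$ satisfies $\E[U]\le1/c_0$. More generally, if $k\ge0$ is an integer and $\func(i)\ge\thit(i)-k$ for all $i\le n$, then $\E[U]\le(k+1)/c_0$.
\item For every constant $0<C<1$, there is a lazy RWoGG with $\func(i)\ge C\thit(i)$ for all $i$ and $\E[U]=n-\Order(\sqrt n)$.
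\end{enumerate}
\end{theorem}
The patrol in Section~\ref{sec:model} shows that the linear dependence on $k$ is optimal.

\paragraph{Reversible random walks {\rm(Sections~\ref{sec:rev} and~\ref{sec:alt})}.}
Reversibility alone removes the threshold. The next theorem assumes neither laziness, nor rapid mixing, nor any relation between the chains of different rounds.

\begin{theorem}\label{thm:rev}
Let $N\ge2$.
\begin{enumerate}[label=(\arabic*)]
\item If $P^{(i)}$ is reversible and $\func(i)\ge\thit(i)/N$ for all $i\le n$, then $\E[U]\le\e^{N/2+\Order(\sqrt N)}$.
\item There is a lazy reversible RWoGG with $\func(i)\ge\thit(i)/N$ for all $i$ and
\[
\liminf_{n\to\infty}\E[U(n)]\ge\tfrac14\e^{N/2}-1 .
\]
\end{enumerate}
\end{theorem}

\paragraph{Simple random walks {\rm(Sections~\ref{sec:simple} and~\ref{sec:cat})}.}
For lazy simple random walks, \cite[Theorem 1.4]{KSS} gives a bound that is linear in $N$, assuming $|E^{(i)}|/|E^{(i-1)}|\le1+\Order(1/i)$. It is natural to ask whether this assumption on the edges can be dropped. It can, at a cost of exactly a factor $\log N/\log\log N$.

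\begin{theorem}\label{thm:simple}
The following hold both for simple and for lazy simple random walks, with absolute implied constants.
\begin{enumerate}[label=(\arabic*)]
\item Let $N\ge3$. On any growing graph, if $\func(i)\ge\thit(i)/N$ for all $i\le n$, then
\[
\E[U]=\Order\left(\frac{N\log N}{\log\log N}\right).
\]
\item For every sufficiently large $N$ and every $n\ge N$, there is a growing graph on which the durations $\func(i)=\lceil\thit(i)/N\rceil$, $i\ge2$, give
\[
\E[U(n)]=\Omega\left(\min\left\{n,\frac{N\log N}{\log\log N}\right\}\right).
\]
\end{enumerate}
\end{theorem}

In the parametrization of~\cite{KSS}, the result reads as follows.
\begin{corollary}\label{cor:gamma}
Fix $C>0$ and $\gamma\in(0,1)$. The supremum of $\E[U(n)]$ over (lazy) simple random walks on growing graphs with $\func(i)\ge C\thit(i)/i^\gamma$ is $\Theta(n^\gamma\log n/\log\log n)$.
\end{corollary}

\subsection{Related works}
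\paragraph{Random walks on dynamic graphs.}
Cooper and Frieze~\cite{CF} studied the proportion of vertices visited in web-graph models with constant duration. The closest work to ours is~\cite{KSS}. Besides the results quoted above, it treats complete graphs, paths, rapidly mixing walks and lazy symmetric walks, and its journal version also considers preferential attachment.

On a fixed vertex set, Avin, Kouck\'y and Lotker~\cite{AKL} showed that changing the graph can repeatedly undo the progress of a walker. Our lower bounds exploit the same phenomenon. Sauerwald and Zanetti~\cite{SZ} and Shimizu and Shiraga~\cite{SS} bounded hitting times when the stationary distribution does not change. Part (i) of our Lemma~\ref{lem:block} is a variant, without laziness, of the $\ell^2$ arguments in~\cite{KSS,SZ,SS}.

\paragraph{Hitting probabilities for static chains.}
Oliveira and Peres~\cite{OP} proved $\Pr_\pi[\tau_y>t]\le(1-1/\thit)^t$ for lazy reversible chains, which is a main tool in~\cite{KSS}. We need bounds from the worst starting vertex instead. Norris, Peres and Zhai~\cite{NPZ} and Chiclana~\cite{Chi} studied the related question of how concentrated a hitting time can be. Our bound for arbitrary chains uses the known decomposition of a walk into its loop erasure and a Poisson process of loops; see Lawler and Limic~\cite{LL} and Le Jan~\cite{LJ}.

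\paragraph{Other related works.}
Tracking the integral of the logarithm of a solution of the heat equation is an idea of Nash~\cite{Nash}. Bounded functions of this logarithm were used by Hino and Ram\'irez~\cite{HR} to obtain small-time asymptotics of symmetric diffusions. Sections~\ref{sec:rev} and~\ref{sec:simple} build on these ideas. Dembo, Huang and Zheng~\cite{DHZ} proved heat kernel estimates for walks with nondecreasing vertex weights, under volume growth conditions and Poincar\'e inequalities. We use the same monotonicity, with no geometric assumption. For recurrence and transience in growing environments, see~\cite{KKS,LP,Mou}.

\section{Upper Bound Analysis}
This section proves part (1) of Theorems~\ref{thm:arb}, \ref{thm:rev} and~\ref{thm:simple}. The three subsections are independent. The standard facts that they use are collected in Appendix~\ref{app:tools}.

\subsection{Upper bound for arbitrary random walks}\label{sec:arb}
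We show the following theorem on static chains.

\begin{theorem}\label{thm:static}
There is an absolute constant $c_0>0$ such that every finite irreducible Markov chain satisfies $\Pr_x[\tau_y\le\thit]\ge c_0$ for all states $x,y$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:arb}(1)]
Round $i\ge2$ begins with $U(i-1)+1$ unvisited vertices. Imagine that it is extended by $k$ steps. By Theorem~\ref{thm:static}, each of these vertices survives the extended round with probability at most $1-c_0$. The extra steps visit at most $k$ vertices, so
\[
\E[U(i)]\le(1-c_0)(\E[U(i-1)]+1)+k .
\]
Since $U(1)=0$, the claim follows by induction.
\end{proof}

To prove Theorem~\ref{thm:static}, fix $x\ne y$ and write $D=\thit$. A \emph{loop} of length $|\omega|=t\ge1$ is a sequence $\omega=(\omega_0,\dots,\omega_t)$ in $V\setminus\{y\}$ with $\omega_t=\omega_0$. Put
\[
P(\omega)=\prod_{s<t}P(\omega_s,\omega_{s+1}),\qquad \nu(\omega)=\frac{P(\omega)}{|\omega|},
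\]
and let $\soup$ be a Poisson process of loops with intensity $\nu$. Let $g_y(w,z)$ be the expected number of visits to $z$ before $\tau_y$ of a walk from $w$. By Lemma~\ref{lem:occ}, the total mass of $\nu$ is at most $\sum_zg_y(z,z)\le2D$. By Lemma~\ref{lem:soup}, the walk from $x$ to $y$ can be built from a self-avoiding path $\gamma$, independent of $\soup$, by inserting the loops of $\soup$ that meet $\gamma$.

Call two vertices $z,w$ \emph{close} if $\min\{H(z,w),H(w,z)\}\le D/4$. Call a loop \emph{local} if its vertices are pairwise close. We use two lemmas. The first says that a chain for which the theorem nearly fails tends to make only local loops. The second says that, with constant probability, all local loops together fit into the available time.

\begin{lemma}\label{lem:local}
There is an absolute constant $p_0>0$ with the following property. If $\Pr_x[\tau_y\le D]<p_0$, then with probability at least $1/2$ every loop that occurs as a segment of the walk $(X_0,\dots,X_{\tau_y})$ from $x$ is local.
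\end{lemma}

\begin{lemma}\label{lem:length}
The total length $L$ of the local loops of $\soup$ satisfies $\Pr[|V|-1+L\le D]\ge\e^{-100}/4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Suppose $\Pr_x[\tau_y\le D]<p_0$. By Lemmas~\ref{lem:local} and~\ref{lem:soup}, with probability at least $1/2$ no nonlocal loop of $\soup$ meets $\gamma$. This event depends only on $\gamma$ and the nonlocal loops, so it is independent of $L$. On this event, $\tau_y\le|V|-1+L$. By Lemma~\ref{lem:length}, we may take $c_0=\min\{p_0,\e^{-100}/8\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Write $\tau=\tau_y$ and $p=\Pr_x[\tau\le D]$. In this proof, $\order(\cdot)$ refers to $p\to0$ and is uniform over all chains. If $\soup$ is empty, then $\tau\le|V|-1\le D$. Thus $p\ge\e^{-2D}$, and so $1=\order(D)$. Put $\epsilon=4p$ and $\Delta=\lceil\sqrt\epsilon D\rceil=\order(D)$.

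Since $\E_x[\tau]\le D$, we have $\E_x|\tau-D|\le2\E_x[(D-\tau)_+]\le2pD$. Apply Doob's maximal inequality to the martingale $\E_x[\,|\tau-D|\mid X_0,\dots,X_a]$, $a\ge0$. By the Markov property, with probability at least $1/2$ the trajectory $z_0=x,z_1,\dots,z_\ell=y$ satisfies
\begin{equation}\label{eq:schedule}
\E_{z_a}|\tau+a-D|\le\epsilon D\qquad(0\le a\le\ell).
\end{equation}
Fix any sequence with this property. Then $|H(z_a,y)+a-D|\le\epsilon D$ for all $a$. In particular $|\ell-D|\le\epsilon D$, and $z_a=z_b$ implies $|a-b|\le2\epsilon D$. Hence it suffices to prove that $z_s$ and $z_t$ are close whenever $0\le t-s\le2\epsilon D$.

For any fixed $a$ and $b$, a new walk started at $z_a$ has both of the following properties with probability at least $1-3\sqrt\epsilon$:
\begin{enumerate}[label=(\alph*)]
\item $|\tau-(D-a)|<\Delta$;
\item either $\tau_{z_b}>\tau$ or $|\tau_{z_b}-(b-a)|<\Delta$.
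\end{enumerate}
For (a), use \eqref{eq:schedule} and Markov's inequality. For (b), the strong Markov property and Jensen's inequality give
\[
\E_{z_a}\bigl[\,|\tau_{z_b}+H(z_b,y)+a-D|\,;\,\tau_{z_b}\le\tau\bigr]\le\epsilon D .
\]
Hence $\E_{z_a}[\,|\tau_{z_b}-(b-a)|\,;\tau_{z_b}\le\tau]\le2\epsilon D$, and Markov's inequality applies again.

If $b\le a-\Delta$, the second alternative in (b) is impossible. Therefore, if $B$ consists of one or two vertices $z_b$ with $b\le a-\Delta$, then
\begin{equation}\label{eq:behind}
H(z_a,B)\ge D-a+H(y,B)-\order(D).
\end{equation}
Taking $a=\Delta$ and $B=\{x\}$, and using $H(z_\Delta,x)\le D$, we obtain $H(y,x)=\order(D)$.

Let $A=\{z_s,z_t\}$ with $0\le t-s\le2\epsilon D$. Properties (a) and (b) with $a=0$ give $H(x,A)\ge s-\order(D)$. We claim that some vertex $w$ satisfies $H(w,A)\ge0.9D-\order(D)$. If $s\ge0.9D$, take $w=x$. Otherwise take $w=z_{t+\Delta}$, for which \eqref{eq:behind} gives
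\[
H(w,A)\ge D-s+H(y,A)-\order(D).
\]
This suffices if $s\le0.1D$. If $0.1D<s<0.9D$, then \eqref{eq:behind} gives $H(z,x)\ge0.1D-\order(D)$ for $z\in A$. Since
\[
\Pr_y[\tau_A\le\tau_x]\min_{z\in A}H(z,x)\le H(y,x)=\order(D),
\]
we have $\Pr_y[\tau_A\le\tau_x]=\order(1)$. Thus $H(y,A)\ge(1-\order(1))H(x,A)\ge s-\order(D)$, and the claim follows.

For sufficiently small $p$, we conclude that $H(w,A)\ge7D/8$. We may assume $z_s\ne z_t$. Write $A=\{z,z'\}$, where the walk from $w$ enters $A$ at $z'$ with probability at least $1/2$. Then
\[
D\ge H(w,z)\ge H(w,A)+\tfrac12H(z',z),
\]
so $H(z',z)\le D/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:length}]
If the local loops have total mass at most $50$, then $L=0$ with probability at least $\e^{-50}$, and we are done because $|V|-1\le D$. Assume that their mass exceeds $50$. Define
\[
a_\lambda(t)=1-(1-\lambda)^t(1+\lambda t)=\Pr[\mathrm{Bin}(t+1,\lambda)\ge2].
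\]
We have $a_0(t)=0$ and $a_1(t)=1$ for $t\ge1$. By continuity, we can choose $\lambda\in(0,1)$ with
\begin{equation}\label{eq:lambda}
\sum_{\omega\text{ local}}\nu(\omega)a_\lambda(|\omega|)=50 .
\end{equation}

\emph{Step 1: descents.} Call an ordered pair $(z,w)$ a \emph{descent} if $H(w,z)\le D/2$. Any sequence $w_0,\dots,w_r=w_0$ of pairwise close vertices, $r\ge1$, contains a descent $(w_j,w_{j+1})$. Indeed, suppose that it does not. If $H(w_0,w_j)\le D/4$, then the triangle inequality gives
\[
H(w_{j+1},w_0)\ge H(w_{j+1},w_j)-H(w_0,w_j)>D/4,
\]
and closeness gives $H(w_0,w_{j+1})\le D/4$. Induction from $j=0$ leads to $H(w_r,w_0)>D/4$, which is false.

Let $\omega$ be a local loop of length $t$, with indices taken modulo $t$. Mark each of its $t$ positions independently with probability $\lambda$. If there are at least two marks, then two cyclically consecutive marks form a descent. It follows that
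\begin{equation}\label{eq:marks}
a_\lambda(t)\le\sum_{s=0}^{t-1}\sum_{j=1}^{t}\lambda^2(1-\lambda)^{j-1}\ind[(\omega_s,\omega_{s+j})\text{ is a descent}].
\end{equation}
Indeed, the terms with $j<t$ sum to at least $\Pr[\mathrm{Bin}(t,\lambda)\ge2]$, those with $j=t$ sum to $t\lambda^2(1-\lambda)^{t-1}$, and these two quantities add up to $a_\lambda(t)$.

Let $S$ be independent of the walk, with $\Pr[S=j]=\lambda(1-\lambda)^{j-1}$ for $j\ge1$, and put
\[
\beta=\sum_z\pi(z)\Pr_z[H(X_S,z)\le D/2].
\]
Multiply \eqref{eq:marks} by $\nu(\omega)$ and sum over the local loops. By invariance under cyclic shifts, the sum over $s$ cancels the factor $1/|\omega|$ in $\nu(\omega)$. Splitting the loop at time $j$ and using $g_y(w,z)\le2D\pi(z)$, we obtain
\begin{equation}\label{eq:beta}
50\le\lambda\sum_{z,w\ne y}\Pr_z[X_S=w]\,\ind[H(w,z)\le D/2]\,g_y(w,z)\le2\lambda D\beta .
\end{equation}

\emph{Step 2: the discounted length.} Let $\mu=\sum_{\omega\text{ local}}\nu(\omega)|\omega|(1-\lambda)^{|\omega|}$. Summing the identity \eqref{eq:occ} over $z$ and using \eqref{eq:beta}, we get
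\begin{align}
|V|+\mu\le\sum_z\sum_{t\ge0}(1-\lambda)^tP^t(z,z)
&=\frac1\lambda+\sum_z\pi(z)\E_z[H(X_S,z)]\notag\\
&\le\frac1\lambda+D-\frac{D\beta}{2}\le D-\frac{11}{\lambda}.\label{eq:mu}
\end{align}

\emph{Step 3: change of measure.} Under a new law $\widetilde\Pr$, let the local loops form a Poisson process with intensity $\nu(\omega)(1-\lambda)^{|\omega|}$. Then $L$ has mean $\mu$. Since
\[
a_\lambda(t)\ge\binom{t+1}{2}\lambda^2(1-\lambda)^{t-1}\ge\tfrac12\lambda^2t^2(1-\lambda)^t,
\]
its variance is at most $100/\lambda^2$ by \eqref{eq:lambda}. By Cantelli's inequality and \eqref{eq:mu}, the event $\mathcal A=\{|V|+L\le D\}$ satisfies $\widetilde\Pr[\mathcal A]\ge1/2$. The relative entropy of the new law with respect to the original one is
\[
\sum_{\omega\text{ local}}\nu(\omega)\Bigl(1-(1-\lambda)^{|\omega|}\bigl(1-|\omega|\log(1-\lambda)\bigr)\Bigr)\le50,
\]
by \eqref{eq:lambda} and $-\log(1-\lambda)\ge\lambda$. By the data processing inequality, this entropy is at least $\widetilde\Pr[\mathcal A]\log(1/\Pr[\mathcal A])-\log2$. Hence $\Pr[\mathcal A]\ge\e^{-100}/4$.
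\end{proof}

\subsection{Upper bound for reversible random walks}\label{sec:rev}
We derive Theorem~\ref{thm:rev}(1) from a Gaussian lower bound in which the commute time plays the role of the squared distance.

\begin{theorem}\label{thm:gauss}
Let $P$ be irreducible and reversible, and let $\hat\tau_y$ be the time at which the continuous-time chain with generator $P-I$ first hits $y$. For all $x,y$ and $T>0$,
\[
\Pr_x[\hat\tau_y\le T]\ge\frac12\exp\left(-\Bigl(\sqrt{K(x,y)/(4T)}+9\Bigr)^2\right).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rev}(1)]
Consider round $i$, and let $T=(1-1/N)\func(i)$. Then
\[
\frac{K(x,y)}{4T}\le\frac{N^2}{2(N-1)}\le\frac N2+1 .
\]
Put $p_N=\frac12\exp(-(\sqrt{N/2+1}+9)^2)$. By time $T$, the continuous-time chain has made a Poisson number of $P^{(i)}$-steps, with mean $T$. By the Chernoff bound, this number exceeds $\func(i)$ with probability at most $\exp(-\func(i)/(2N^2))$. Lemma~\ref{lem:occ} gives $\func(i)\ge(i-1)/N$, so this probability is at most $p_N/2$ for all $i\ge i_0$, where $i_0=\Order(N^4)$.

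Thus each round $i\ge i_0$ visits any given vertex of $V^{(i)}$ with probability at least $p_N/2$, from any starting vertex. Hence
\[
\E[U]\le i_0+\sum_{j\ge1}(1-p_N/2)^j\le i_0+2/p_N=\e^{N/2+\Order(\sqrt N)}.\qedhere
\]
\end{proof}

For $0<\delta<1/9$ and $a,b>0$, define
\[
\psi(a)=\frac{a^\delta}{1+a^\delta},\qquad
\rho(a)=a\psi'(a)=\delta\psi(a)(1-\psi(a)),\qquad
R(a,b)=(\psi'(a)-\psi'(b))(b-a).
\]
The function $\psi$ is increasing and concave, so $R\ge0$. Also $|\rho(a)-\rho(b)|\le\delta|\psi(a)-\psi(b)|$. The next lemma replaces the chain rule.

\begin{lemma}\label{lem:psi}
For all $a,b>0$, we have $\min\{\rho(a),\rho(b)\}\,R(a,b)\ge(1-4\delta)(\psi(a)-\psi(b))^2$.
\end{lemma}
\begin{proof}
Assume $b=a\e^h$ with $h\ge0$, and let $\rho_*=\min\{\rho(a),\rho(b)\}$. The function $s\mapsto\log\rho(\e^s)$ has derivative $\delta(1-2\psi(\e^s))$, so it is $\delta$-Lipschitz. Hence
\[
R(a,b)=(\e^h-1)(\rho(a)-\e^{-h}\rho(b))\ge\rho_*(\e^h-1)(1-\e^{-(1-\delta)h})\ge4(1-\delta)\rho_*\sinh^2(h/2).
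\]
Next, $\cosh(s/2)\ge\max\{1,\e^{s/2}/2\}\ge4^{-\delta}\e^{\delta s}$. Integrating from the endpoint at which $\rho_*$ is attained gives
\[
\psi(b)-\psi(a)=\int_0^h\rho(a\e^s)\,ds\le\rho_*\int_0^h\e^{\delta s}\,ds\le2\cdot4^\delta\rho_*\sinh(h/2).
\]
The claim follows from $(1-\delta)16^{-\delta}\ge1-4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $u_t(z)=\Pr_z[\hat\tau_y\le t]$, $p=u_T(x)>0$ and $\kappa=\log(1/(2p))$. We may assume $\kappa>81$. Put $\delta=\kappa^{-1/2}$, $\lambda=\kappa/T$ and $f_t=\e^{\lambda t}(u_t+p)$. We have $\partial_tu_t\ge(P-I)u_t$, with equality outside $y$. Therefore
\begin{equation}\label{eq:super}
\partial_tf_t\ge(P-I)f_t+\lambda f_t .
\end{equation}
With all integrals taken over $[0,T]$, define
\begin{gather*}
g(z)=\int\psi(f_t(z))\,dt,\qquad B(z)=\lambda\int\rho(f_t(z))\,dt,\\
A(z,w)=\int\psi'(f_t(z))\,(f_t(w)-f_t(z))\,dt .
\end{gather*}
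We will show that $g$ has small energy but very different values at $x$ and $y$.

Multiplying \eqref{eq:super} by $\psi'(f_t(z))$ and integrating gives $1\ge\sum_wP(z,w)A(z,w)+B(z)$. Hence
\begin{equation}\label{eq:quarter}
\sum_{z,w}\pi(z)P(z,w)B(z)A(z,w)\le\sum_z\pi(z)B(z)(1-B(z))\le\frac14 .
\end{equation}
Consider a pair $z,w$ with $B(z)\le B(w)$, and let $J=\int|\psi(f_t(z))-\psi(f_t(w))|\,dt$. Then $J\ge|g(z)-g(w)|$ and $B(w)-B(z)\le\lambda\delta J$. Concavity of $\psi$ gives $A(w,z)\ge-J$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:psi},
\[
B(z)\int R(f_t(z),f_t(w))\,dt\ge(1-4\delta)\lambda J^2 .
\]
Consequently,
\begin{align*}
B(z)A(z,w)+B(w)A(w,z)&=B(z)\int R(f_t(z),f_t(w))\,dt+(B(w)-B(z))A(w,z)\\
&\ge(1-5\delta)\lambda(g(z)-g(w))^2 .
\end{align*}
By reversibility and \eqref{eq:quarter}, we obtain $(1-5\delta)\lambda\Dir(g)\le1/4$.

On the other hand, $f_t(y)\ge\e^{\lambda t}$ and $f_t(x)\le2p\e^{\lambda t}=\e^{-\lambda(T-t)}$. Since $1-a^{-\delta}\le\psi(a)\le a^\delta$,
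\[
g(y)-g(x)\ge T-\frac{2}{\delta\lambda}=(1-2\delta)T .
\]
Lemma~\ref{lem:dir} now gives
\[
\frac{K(x,y)}{4T}\ge(1-5\delta)(1-2\delta)^2\kappa\ge\kappa-9\sqrt\kappa\ge(\sqrt\kappa-9)^2,
\]
which is the claim.
\end{proof}

\subsection{Upper bound for simple random walks}\label{sec:simple}
In this subsection, $P^{(i)}$ is the simple or lazy simple random walk on $G^{(i)}$, and $\func(i)\ge\thit(i)/N$ for all $i\le n$. A \emph{block} is an interval of rounds $a,\dots,b$ with $2\le a\le b\le n$. It is \emph{good} if $|E^{(b)}|\le\e|E^{(a)}|$.

\begin{lemma}\label{lem:block}
Consider a good block $a,\dots,b$ of $m$ rounds and a vertex $y\in V^{(a)}$. Let $q$ be the maximum, over starting vertices in $V^{(a)}$, of the probability that the walk avoids $y$ throughout the block.
\begin{enumerate}[label=(\roman*)]
\item We have $q^2\le4\e N/m$.
\item If $\Lambda\ge2$, $m\ge900N/\Lambda$ and $\func(i)\ge8\e^{2\Lambda}$ for $a\le i\le b$, then $q\le1-\e^{-\Lambda}$.
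\end{enumerate}
\end{lemma}
Part (i) alone gives $\E[U]=\Order(N\log N)$. Part (ii) applies to blocks of far fewer than $N$ rounds, and it saves the factor $\log\log N$.

\begin{proof}[Proof of Theorem~\ref{thm:simple}(1)]
We may assume that $N$ is large, since increasing $N$ weakens the hypothesis. The vertex $v_1$ is always visited. For $k\ge2$, call $j=n-k+1$ the \emph{age} of $v_k$. Since $k\le2|E^{(k)}|$,
\[
|E^{(n)}|\le|E^{(k)}|+(j-1)k+\binom{j-1}{2}\le j^2|E^{(k)}| .
\]
Hence, among any disjoint blocks in the last $j$ rounds, at most $2\log j$ are not good.

Let $m_1=\lceil100N\rceil$. By Lemma~\ref{lem:block}(i), a good block of $m_1$ rounds has $q\le1/\e$. So a vertex of age $j$ is missed with probability at most $j^2\e^{1-j/m_1}$. The ages $j\ge10m_1\log N$ therefore contribute at most
\[
N^{-5}\sum_{j\ge1}j^2\e^{1-j/(2m_1)}=\Order(1)
\]
to $\E[U]$.

Now put $\Lambda=\frac14\log\log N$, $m_2=\lceil900N/\Lambda\rceil$ and $J=m_2\lceil5\log N\rceil$. Then $J=\Theta(N\log N/\log\log N)$, and we may assume $n>2J$. Each of the last $J$ rounds satisfies $\func(i)\ge(i-1)/N\ge J/N\ge8\e^{2\Lambda}$. Divide these rounds into blocks of $m_2$ rounds. Since $2\log J\le4\log N$, at least $\log N$ of the blocks are good. By Lemma~\ref{lem:block}(ii), a vertex of age at least $J$ is missed with probability at most $\exp(-\e^{-\Lambda}\log N)=\exp(-(\log N)^{3/4})$. Altogether,
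\[
\E[U]\le J+10m_1\log N\cdot\exp(-(\log N)^{3/4})+\Order(1)=\Order(J).\qedhere
\]
\end{proof}

Lemma~\ref{lem:block} follows from an estimate for a single round.

\begin{lemma}\label{lem:round}
Let $P$ be irreducible and reversible on $V$, where $|V|\ge2$. Let $Q$ be obtained from $P$ by setting the row and the column of $y$ to zero. Let $f_0:V\to[0,1]$ satisfy $f_0(y)=0$, let $f_j=Q^jf_0$, and let $d\ge1$ be an integer.
\begin{enumerate}[label=(\roman*)]
\item We have $\pi(f_0^2)-\pi(f_d^2)\ge\dfrac{d}{4\thit}\|f_d\|_\infty^2$.
\item If $f_0\le1-\e^{-\Lambda}$ and $d\ge8\e^{2\Lambda}$ for some $\Lambda>0$, then $F_j=-\log(1-f_j)$ satisfies
\[
\pi(F_0)-\pi(F_d)\ge\frac{d}{75\thit}\|F_d\|_\infty^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
For $z\in V^{(i)}$, let $q_{i,j}(z)$ be the probability of avoiding $y$ until the end of round $b$, starting at $z$ when $j$ steps of round $i$ remain. Then $q_{i,j}=Q^jq_{i,0}$, where $Q$ is obtained from $P^{(i)}$ as in Lemma~\ref{lem:round}. For $i<b$, the function $q_{i,0}$ is the restriction of $q_{i+1,\func(i+1)}$ to $V^{(i)}$. In particular, $\|q_{i,j}\|_\infty\ge\|q_{a,\func(a)}\|_\infty=q$.

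For a nonnegative increasing function $\Phi$ on $[0,1]$, put
\[
W_{i,j}=\sum_{z\in V^{(i)}}\deg_{G^{(i)}}(z)\,\Phi(q_{i,j}(z)).
\]
Degrees never decrease, so $W_{i,0}\le W_{i+1,\func(i+1)}$. Hence
\begin{equation}\label{eq:telescope}
\sum_{i=a}^b(W_{i,0}-W_{i,\func(i)})\le W_{b,0}\le2\e|E^{(a)}|\Phi(1).
\end{equation}
Recall that the stationary distribution of $P^{(i)}$ is $\deg_{G^{(i)}}/(2|E^{(i)}|)$. For $\Phi(s)=s^2$, Lemma~\ref{lem:round}(i) shows that each summand in \eqref{eq:telescope} is at least $2|E^{(a)}|q^2/(4N)$. This proves (i).

For $\Phi(s)=-\log(1-(1-\e^{-\Lambda})s)$, Lemma~\ref{lem:round}(ii) with $f_0=(1-\e^{-\Lambda})q_{i,0}$ shows that each summand is at least $2|E^{(a)}|\Phi(q)^2/(75N)$. Since $\Phi(1)=\Lambda$, we get $\Phi(q)^2\le75\e N\Lambda/m\le\Lambda^2/4$. Thus $1-q\ge\e^{-\Lambda/2}-\e^{-\Lambda}\ge\e^{-\Lambda}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
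Let $(Z,Z')$ have the law $\pi(z)P(z,z')$, which is symmetric. For nonnegative functions $g,h$ vanishing at $y$, we have
\begin{equation}\label{eq:two}
\|g\|_\infty^2\le2\thit\Dir(g+h)\le4\thit\E[(g(Z')-h(Z))^2].
\end{equation}
The first inequality is Lemma~\ref{lem:dir}. The second holds because $(g+h)(Z')-(g+h)(Z)$ is the difference of $g(Z')-h(Z)$ and $g(Z)-h(Z')$, which have the same law.

Put $e_j=\E[(f_j(Z')-f_{j+1}(Z))^2]$. Expanding the squares and using that $Q$ is self-adjoint in $\ell^2(\pi)$, we find
\begin{equation}\label{eq:ej}
e_j=\pi(f_j^2)-\pi(f_{j+1}^2),\qquad e_j-e_{j+1}=\pi((f_j-f_{j+2})^2)\ge0 .
\end{equation}
The norm $\|f_j\|_\infty$ is nonincreasing in $j$. So \eqref{eq:two} gives $e_j\ge\|f_d\|_\infty^2/(4\thit)$ for $j<d$, and (i) follows by summation.

For (ii), define
\[
a_j(z,z')=F_j(z')-F_{j+1}(z),\qquad\Gamma_j=\pi(F_j)-\pi(F_{j+1}),\qquad\Gamma=\sum_{j<d}\Gamma_j .
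\]
Inside expectations, $a_j$ stands for $a_j(Z,Z')$. Since $P(1-f_j)\le1-f_{j+1}$, we have $\E[\e^{-a_j}]\le1$. With $\varphi(s)=\e^{-s}-1+s\ge0$, this gives $\Gamma_j=\E[a_j]\ge\E[\varphi(a_j)]$. We have $\varphi(s)\ge s_-^2/2$, where $s_-=\max\{-s,0\}$. We also have $\varphi(\log(u/u'))\ge(u-u')^2/2$ for $u,u'\in(0,1]$, because the second derivative of $-\log$ is at least $1$ on $(0,1]$. Hence
\begin{equation}\label{eq:neg}
\E[(a_j)_-^2]\le2\Gamma_j,\qquad e_j\le2\Gamma_j .
\end{equation}
Let $k=\lfloor d/2\rfloor$. Since $e_j$ is nonincreasing, $e_k\le2\Gamma/(k+1)\le4\Gamma/d$.

To bound the positive part of $a_j$, we use the identity
\[
a_j(z,z')=-a_{j+1}(z',z)+F_j(z')-F_{j+2}(z')
\]
and the inequality $|F_j-F_{j+2}|\le\e^\Lambda|f_j-f_{j+2}|$. Together with \eqref{eq:ej}, \eqref{eq:neg} and the symmetry of $(Z,Z')$, they give
\[
\E[a_j^2]\le2\Gamma_j+4\Gamma_{j+1}+2\e^{2\Lambda}(e_j-e_{j+1}).
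\]
Therefore $\sum_{j=k}^{d-2}\E[a_j^2]\le6\Gamma+2\e^{2\Lambda}e_k\le7\Gamma$. This sum has at least $3d/8$ terms, and each is at least $\|F_d\|_\infty^2/(4\thit)$ by \eqref{eq:two}. Since $224/3<75$, we obtain (ii).
\end{proof}

\section{Lower Bounds for Alternating Chains}\label{sec:alt}
This section proves Theorem~\ref{thm:arb}(2) and Theorem~\ref{thm:rev}(2) by one construction, in which $G^{(i)}$ is complete. In each round, a slow \emph{core} separates the walker from the new vertices. Consecutive rounds use disjoint cores, so the progress made in one round is lost in the next.

For $i\le5$, use any lazy reversible chain and any sufficiently large duration. For $i\ge6$, let $\ell=\ell_i=\lfloor\sqrt i\rfloor$. The core consists of the $\ell+1$ vertices $v_j$ with $j\le2\ell+2$ and $j\equiv i\pmod2$; label them $0,\dots,\ell$. The other vertices $v_j$ with $j\le2\ell+2$ are \emph{near leaves}, attached to $0$. All remaining vertices are \emph{far leaves}, attached to $\ell$. Let $\mathcal R$ be the generator of one of the following continuous-time chains on the core, and let $h$ be its maximum hitting time.
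\begin{itemize}
\item \emph{Cycle:} the chain jumps from $a$ to $a+1$ modulo $\ell+1$ at rate $1$. Here $h=\ell$, and we put $\theta=C$.
\item \emph{Path:} the chain is the simple random walk on the path $0,\dots,\ell$ with jump rate $1$. Here $h=\ell^2$, and we put $\theta=1/N$.
\end{itemize}
Let $q_i$ be the probability that this chain goes from $0$ to $\ell$ within time $\theta h$.

Define $P_\epsilon$ on $V^{(i)}$ as follows. It moves between distinct core vertices $a,b$ with probability $\epsilon^2\mathcal R(a,b)$. It moves from a core vertex to each attached leaf with probability $\epsilon$, and back with probability $1/2$. Otherwise it stays. For small $\epsilon>0$, this chain is irreducible and lazy. In the path case it is reversible, since its support is a tree.

\begin{lemma}\label{lem:core}
For each $i\ge6$, there is $\epsilon>0$ such that a walk of $d=\lceil\theta\thit(P_\epsilon)\rceil$ steps according to $P_\epsilon$ has the following properties.
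\begin{enumerate}[label=(\roman*)]
\item From any vertex, it ends in the core with probability at least $1-2^{-i}$.
\item From any near leaf, it visits a far leaf with probability at most $q_i+2^{-i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i$ and let $\epsilon\to0$. The stationary probability is $\Theta(1)$ at each core vertex and $\Theta(\epsilon)$ at each leaf. The walk observed only in the core has transition matrix $I+\epsilon^2\mathcal R$, and each of its steps takes $1+\Order(\epsilon)$ real steps in expectation. A leaf is hit from its core vertex after $\Order(1/\epsilon)$ excursions in expectation, each of mean length $\Order(1)$. Hence $\epsilon^2\thit(P_\epsilon)\to h$ and $\epsilon^2d\to\theta h$.

The walk reaches the core within $d$ steps with probability at least $1-2^{-d}$. For a core vertex $z$, a leaf $w$ and any $t$, we have $P_\epsilon^t(z,w)\le\pi(w)/\pi(z)=\Order(\epsilon)$. This gives (i). The probability in (ii) is at most the probability that the chain $I+\epsilon^2\mathcal R$ goes from $0$ to $\ell$ within $d$ steps, and this tends to $q_i$.
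\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb}(2) and Theorem~\ref{thm:rev}(2)]
Take $P^{(i)}$ and $\func(i)$ from Lemma~\ref{lem:core}. For $i\ge7$, every core vertex of round $i-1$ is a near leaf of round $i$. So round $i$ visits a far leaf with probability at most $b_i=q_i+3\cdot2^{-i}$. Let $n\ge7$. If $2\ell_n+2<k\le n$, then $v_k$ is a far leaf in each of the rounds $k,\dots,n$. Therefore
\begin{equation}\label{eq:alt}
\E[U(n)]\ge\sum_{k=2\ell_n+3}^n\Bigl(1-\sum_{i=k}^nb_i\Bigr)_+ .
\end{equation}

In the cycle case, $q_i=\Pr[\mathrm{Poisson}(C\ell_i)\ge\ell_i]=\e^{-\Omega(\sqrt i)}$, because $C<1$. Thus $\sum_iib_i<\infty$, and \eqref{eq:alt} gives $\E[U(n)]\ge n-2\sqrt n-\Order(1)$.

In the path case, the core chain is, until it hits $\ell$, the absolute value of a rate-one simple random walk on $\mathbb Z$. The exponential maximal inequality with parameter $s=N/\ell$ gives
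\[
q_i\le2\exp\bigl(-s\ell+(\cosh s-1)\ell^2/N\bigr)\to2\e^{-N/2}\qquad(i\to\infty).
\]
By \eqref{eq:alt}, $\liminf_n\E[U(n)]\ge\sum_{j\ge1}(1-2j\e^{-N/2})_+\ge\frac14\e^{N/2}-1$.
\end{proof}

\section{A Lower Bound for Simple Random Walks}\label{sec:cat}
This section proves Theorem~\ref{thm:simple}(2). Edges cannot be removed, so we do not try to send the walker back. Instead, in each phase we give up half of the path that separates it from the new vertices, and we make the other half four times slower. Shortcuts across the abandoned part keep the hitting time from growing.

Let $N$ be large and $n\ge N$. Set
\[
k=\left\lfloor\tfrac13\log_4N\right\rfloor,\quad\ell=4^k,\quad\ell_j=\frac{\ell}{2^j},\quad
m=\left\lfloor\frac{10^{-6}N}{\log\log N}\right\rfloor,\quad
J=\min\left\{k,\left\lfloor\frac n{2m}\right\rfloor\right\}.
\]
Let $n_0=n-Jm\ge n/2$ and $s=\lfloor n_0/(2\ell+1)\rfloor-1$. Then $\ell\le N^{1/3}$ and $s\ell\ge n/5$.

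In the first $n_0$ rounds, build the following tree in any connected order. It has a \emph{spine}, the path $x_0,\dots,x_{2\ell}$. Each $x_a$ is adjacent to its own set $S_a$ of $s$ leaves, and the leftover vertices are additional leaves at $x_\ell$. Give \emph{level} $a$ to $x_a$ and its leaves. Reversing the names of the spine vertices if necessary, we may assume that the walker ends round $n_0$ at level at least $\ell$ with probability at least $1/2$. This choice depends only on the law of the walk, so the graph is deterministic.

The remaining rounds form phases $j=0,\dots,J-1$ of $m$ rounds each. Phase $j$ adds the following vertices, in order.
\begin{enumerate}[label=(\alph*)]
\item One \emph{hub}, adjacent to all $x_a$ with $a\ge\ell_j$. It has level $2\ell$.
\item For each $1\le a\le\ell_{j+1}$, a set of $3\cdot4^j$ vertices, each adjacent to all of $S_a$. They have level $a$.
\item In all other rounds, \emph{targets}, which are leaves attached to $x_0$. They have level $0$.
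\end{enumerate}
Step (b) uses $\frac32\cdot2^j\ell\le\ell^2$ rounds, so each phase adds at least $m/2$ targets. Throughout phase $j$, each level $a$ with $\ell_{j+1}<a<\ell_j$ induces the complete bipartite graph $K_{s,4^j}$, and the only edges leaving this level are the two spine edges at $x_a$.

\begin{lemma}\label{lem:phase}
Suppose $\func(i)\le\lceil\thit(i)/N\rceil$ for $n/2<i\le n$. If the walker begins phase $j$ at any vertex of level at least $\ell_j$, then it reaches a level at most $\ell_{j+1}$ during this phase with probability at most $3/(\log N)^2$.
\end{lemma}
\begin{proof}
Put $w=s4^j$, $r=\ell_j/4$ and $\eta=1/(256\log\log N)$. Note that $r\ge2^k/4=\Omega(N^{1/6})$. During phase $j$, the number of edges is at most
\[
n+k(2\ell+1)+3s\ell2^j\le13s\ell2^j=13w\ell_j .
\]
Because of the hub, every vertex is within distance $\ell_j+4$ of $x_0$, so the diameter is at most $3\ell_j$. By Lemma~\ref{lem:dir}, $\thit(i)\le156w\ell_j^2$. Since $w\ell_j^2=s\ell^2\ge N$, the phase lasts at most $157mw\ell_j^2/N\le\eta wr^2$ steps.

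To go from a level at least $4r$ to a level at most $2r$, the walker must visit $x_{3r}$. It then has to reach $\{x_{2r},x_{4r}\}$ within $\eta wr^2$ steps of its first such visit. Until it does so, it moves as on an infinite spine with a copy of $K_{s,4^j}$ at each vertex. On that graph, its moves along the spine form a simple random walk on $\mathbb Z$, and the times between these moves are independent copies of a random variable $\xi$.

For the nonlazy walk, $\Pr[\xi=1]\le2/s$. Every return to the current spine vertex $x_a$ before time $\xi$ is made from $S_a$, whose vertices have degree $4^j$. Hence $\Pr[\xi=t]\le4^{-j}\cdot2/s=2/w$ for $t\ge2$, and
\[
\Pr[\xi\le w/8]\le\frac2s+\frac14\le\frac12 .
\]
Laziness only increases $\xi$ stochastically, so this bound holds in both cases.

Let $M=\lceil32\eta r^2\rceil\le64\eta r^2$. The walk on $\mathbb Z$ reaches distance $r$ within $M$ moves with probability at most $2\exp(-r^2/(2M))\le2/(\log N)^2$. By Hoeffding's inequality, more than $M/4$ of the first $M$ copies of $\xi$ exceed $w/8$, except with probability $\e^{-M/8}\le1/(\log N)^2$. In that case the first $M$ moves take more than $Mw/32\ge\eta wr^2$ steps. The union bound proves the lemma.
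\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}(2)]
There are $J\le\log N$ phases. By Lemma~\ref{lem:phase}, with probability at least $\frac12(1-3/\log N)\ge\frac13$, the walker stays above level $\ell_{j+1}$ throughout phase $j$ for every $j$. In that case it visits no target. Hence
\[
\E[U(n)]\ge\frac{Jm}{6}\ge\frac16\min\left\{km,\frac n4\right\}=\Omega\left(\min\left\{n,\frac{N\log N}{\log\log N}\right\}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gamma}]
For the upper bound, take $N=n^\gamma/C$ in Theorem~\ref{thm:simple}(1). For the lower bound, use the construction above with $N=(n/2)^\gamma/C$ and $\func(i)=\lceil C\thit(i)/i^\gamma\rceil$ for $i\ge2$. The hypothesis of Lemma~\ref{lem:phase} holds, and the proof used no other property of the durations.
\end{proof}

\section{Concluding Remarks}
We have shown that $\func(i)\ge C\thit(i)$ guarantees $\E[U]=\Order(1)$ for all walks exactly when $C\ge1$, and for all reversible walks whenever $C>0$. We have also determined the worst-case dependence on $C$: the leading term of the exponent for reversible walks, and the order of magnitude for simple random walks. The constant $c_0$ that our proof gives in Theorem~\ref{thm:static} is very small, and we do not know its optimal value.

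Our lower bounds concern the worst case. Kijima et al.~\cite{KSS} also asked whether $\E[U]=\Order(1)$ forces $\func(i)=\Omega(\thit(i))$ for each individual RWoGG. A simple example shows that it does not. Let $v_2,\dots,v_i$ form a clique, join $v_1$ to $v_2$ only, and take the simple random walk. Then $\thit(i)=\Omega(i^2)$ by Lemma~\ref{lem:occ}. However, $v_1$ is visited at time $0$, and any other vertex is hit within two steps with probability at least $1/i$, from any start. So $\func(i)=2i$ gives $\E[U]\le\sum_{j\ge1}\e^{-j}<1$. It remains open to find a parameter that determines the order of $\E[U]$ for every growing graph.

\appendix
\section{Tools}\label{app:tools}
Throughout, $P$ is an irreducible transition matrix on a finite set $V$.

\begin{lemma}[See Section 2.2 of~\cite{AF}]\label{lem:occ}
For any $z\in V$ and any possibly randomized stopping time $S\ge1$ of finite mean,
\begin{equation}\label{eq:occ}
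\E_z\bigl|\{0\le t<S:X_t=z\}\bigr|=\pi(z)\bigl(\E_z[S]+\E_z[H(X_S,z)]\bigr).
\end{equation}
In particular, $\thit\ge\max_z1/\pi(z)-1\ge|V|-1$, and for $z\ne y$ and any $w$,
\[
g_y(w,z)\le g_y(z,z)=\pi(z)K(y,z)\le2\pi(z)\thit .
\]
\end{lemma}
Equation~\eqref{eq:occ} is the occupation measure identity \cite[Proposition 2.3]{AF}, applied to the first visit to $z$ at or after time $S$. The two consequences are the cases $S=1$ and $S=\tau_y$.

\begin{lemma}[See Chapter 3 of~\cite{AF}]\label{lem:dir}
If $P$ is reversible, then $(g(x)-g(y))^2\le K(x,y)\Dir(g)$ for all $g:V\to\mathbb R$ and $x,y\in V$. For the simple random walk on a connected graph $(V,E)$, we have $K(x,y)\le2|E|\operatorname{dist}(x,y)$. For the lazy simple random walk, all hitting times are doubled.
\end{lemma}

\begin{lemma}[See Chapter 9 of~\cite{LL} and Chapter 8 of~\cite{LJ}]\label{lem:soup}
Let $x\ne y$, and let $\soup$ be as in Section~\ref{sec:arb}. Let $\gamma$ be independent of $\soup$ and distributed as the chronological loop erasure of the walk $(X_0,\dots,X_{\tau_y})$ from $x$. Using additional randomness, one can insert into $\gamma$ one cyclic shift of each loop of $\soup$ that meets $\gamma$, each as a contiguous segment, so that the result has the law of $(X_0,\dots,X_{\tau_y})$.
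\end{lemma}
\begin{proof}
We recall the argument, which does not need reversibility. A walk with loop erasure $\gamma=(\gamma_0,\dots,\gamma_k)$ decomposes uniquely into the steps of $\gamma$ and, for each $j<k$, a closed walk at $\gamma_j$ that avoids $A_j=\{\gamma_0,\dots,\gamma_{j-1},y\}$. Its probability factorizes accordingly. So, given $\gamma$, these closed walks are independent. The $j$-th one consists of $r$ independent excursions from $\gamma_j$, conditioned to avoid $A_j$, with probability $(1-f)f^r$. Here $f$ is the probability of returning to $\gamma_j$ before hitting $A_j$.

Now take the loops of $\soup$ that visit $\gamma_j$ and avoid $A_j$. These collections are independent for different $j$, and they partition the loops that meet $\gamma$. Shift each such loop to start at a uniformly chosen visit to $\gamma_j$. A shifted loop $\omega$ with $r$ excursions then has intensity $P(\omega)/r$. Thus the number of loops with $r$ excursions is Poisson with mean $f^r/r$, and their excursions are independent with the conditioned law above. Concatenate the loops in uniformly random order. The total number of excursions has generating function
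\[
\exp\Bigl(\sum_{r\ge1}\frac{f^r}{r}(s^r-1)\Bigr)=\frac{1-f}{1-fs},
\]
so the result has the law of the $j$-th closed walk.
\end{proof}

\end{document}
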